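\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[]{Maximisers for the first magnetic Robin eigenvalue of simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first eigenvalue of the magnetic Robin Laplacian with constant field and non-positive boundary parameter. We prove that the disk is the unique maximiser among all smooth simply connected planar domains of given perimeter, whenever its ground state is radial. This removes the symmetry and inclusion hypotheses of Kachmar--Lotoreichik and Dietze--Kachmar--Lotoreichik. We also show that a restriction on the field is necessary: for every boundary parameter the inequality fails at arbitrarily large fields, even among convex centrally symmetric domains. For small boundary parameter it fails immediately past the largest field with a radial ground state.
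\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Omega$ be a smooth, bounded, simply connected domain of $\mathbb R^2$. Let $A$ be a real $1$-form with $dA=b\,dv$, where $dv$ is the area form, and let $\beta\leq 0$. We write $d^Au=du-iuA$ and $\Delta_A=(d^A)^*d^A$, and consider
\begin{equation}\label{robin}
\begin{cases}
\Delta_Au=\lambda u\,, & {\rm in\ }\Omega\,,\\
d^Au(N)=\beta u\,, & {\rm on\ }\bd\Omega\,,
\end{cases}
\end{equation}
with $N$ the inward unit normal. The lowest eigenvalue depends on $A$ only through the magnetic field $b$. It is given by
\begin{equation}\label{rayleigh}
\lambda_1(\Omega,b,\beta)=\min_{0\ne u\in H^1(\Omega)}\frac{\int_\Omega|d^Au|^2+\beta\int_{\bd\Omega}|u|^2}{\int_\Omega|u|^2}.
\end{equation}
The letter $B$ always stands for a constant field. We denote by $\Omega^\sharp$ the disk with the same perimeter as $\Omega$, and by $\Omega^\star$ the disk with the same area. Our subject is the inequality
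\begin{equation}\label{ineq}
\lambda_1(\Omega,B,\beta)\leq\lambda_1(\Omega^\sharp,B,\beta).
\end{equation}

For $B=0$ it was proved by Antunes, Freitas and Krej\v{c}i\v{r}\'ik \cite{AFK}, with the parallel coordinates of Payne and Weinberger \cite{PW}. In the presence of a field, the best result known to us is the following.

\begin{thm}[\cite{KL,DKL}]\label{known}
Let $\beta<0$. Assume that $\Omega$ is centrally symmetric, or that a translate of $\Omega$ is contained in $\Omega^\sharp$. Then \eqref{ineq} holds for all $B>0$ below an explicit constant depending on $\beta$ and $|\bd\Omega|$.
\end{thm}

Kachmar and Lotoreichik \cite{KL} obtained \eqref{ineq} for a class which includes the domains contained in $\Omega^\sharp$ and the convex centrally symmetric ones. Dietze, Kachmar and Lotoreichik \cite{DKL} then removed convexity from the symmetric case. Both proofs work with the potential $\frac B2r^2d\theta$, and must control the moments of inertia of all inner parallel curves with respect to one common point. This is where the geometric hypotheses enter. In the range of fields covered there, the ground state of the disk is radial and has negative energy.

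Two questions remain. Does \eqref{ineq} hold for every simply connected domain? Is a restriction on the field needed? In this paper we answer both.

\begin{defn}
A ground state of a disk with a radial field has {\it momentum} $n\in\mathbb Z$ if, in the rotation invariant gauge, it is of the form $f(r)e^{in\theta}$. It is {\it radial} if $n=0$.
\end{defn}

The ground state is radial, whatever $\beta$, if the flux $\frac1{2\pi}\int b$ is at most $\frac12$ (Lemma \ref{momenta}). For a constant field and a disk of radius $r_0$ this means $Br_0^2\leq1$. Our main result is the following.

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^2$ be a smooth, bounded, simply connected domain, and let $B>0$ and $\beta\leq0$. If $\Omega^\sharp$ has a radial ground state, then
$$
\lambda_1(\Omega,B,\beta)\leq\lambda_1(\Omega^\sharp,B,\beta),
$$
and the inequality is strict unless $\Omega$ is a disk.
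\end{thm}

No sign is required of the eigenvalue. The next theorem shows that the hypothesis on the ground state cannot be dropped.

\begin{thm}\label{sharp}
Fix a disk $D\subset\mathbb R^2$ and $\beta\leq0$. For $k=0,1,2,\dots$, let $B_k$ be the supremum of the fields $B>0$ at which $D$ has a ground state of momentum at most $k$. Then:
\begin{enumerate}[i)]
\item $B_k$ is finite, the supremum is attained, and $B_k\to\infty$.
\item $\lambda_1(D,B_k,\beta)>0$ for all large $k$. This holds for all $k\geq0$ if $|\beta||\bd D|$ is smaller than a universal positive constant.
\item If $\lambda_1(D,B_k,\beta)>0$, there is $\delta>0$ with the following property. For each $B\in(B_k,B_k+\delta)$ there are smooth, convex, centrally symmetric domains $\Omega$, arbitrarily close to $D$, with
$$
|\bd\Omega|=|\bd D|\quad\text{and}\quad\lambda_1(\Omega,B,\beta)>\lambda_1(D,B,\beta).
$$
\end{enumerate}
\end{thm}

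In particular, for small $|\beta||\bd D|$, inequality \eqref{ineq} is true at $B=B_0$ and false just above $B_0$. We do not know what happens just above $B_0$ when $|\beta|$ is large.

\smallskip

The proof of Theorem \ref{main} follows the strategy used by Provenzano and Savo \cite{PS1,PS2} for the second Neumann eigenvalue, which has its origin in \cite{CLPS}. One selects the gauge so that the potential is tangent to the level lines of a function, and takes real test functions which are constant on those lines. The isoperimetric inequality then reduces the problem to one dimension, provided that the solution of a Riccati equation stays in a certain invariant region.

In our problem the Riccati solution stays in that region exactly when $|\beta|\leq B|\bd\Omega|/4\pi$. For larger $|\beta|$ the test function must follow the inner parallel curves, and in general no potential is tangent to them. The new step is to use two different families of level lines. The test function is fixed first, and the gauge is then chosen as a function of it. The magnetic energy is estimated along the level lines of the stream function of that gauge. No centre has to be selected, so no symmetry is needed.

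\smallskip

The first half of the argument also gives an inequality at fixed area. It holds for variable fields, and in the simply connected surface $M_K$ of constant curvature $K\in\{-1,0,1\}$. There $\Omega^\star$ is a geodesic disk, and $b^\star$ denotes the symmetric decreasing rearrangement of $b$ on $\Omega^\star$.

\begin{thm}\label{area}
Let $\Omega\subset M_K$ be a smooth, bounded, simply connected domain with non-empty boundary. Let $b$ be smooth and positive on $\overline\Omega$, and let $\beta\leq 0$ satisfy $|\beta||\bd\Omega^\star|\leq\int_\Omega b$. If $\Omega^\star$ has a radial ground state for the field $b^\star$, then
$$
\lambda_1(\Omega,b,\beta)\leq\lambda_1(\Omega^\star,b^\star,\beta),
$$
and the inequality is strict unless $\Omega$ is a geodesic disk.
\end{thm}

For $K=0$, $\beta=0$ and constant $b$, this is the theorem of Colbois, L\'ena, Provenzano and Savo \cite{CLPS}. The planar constant-field case in which the disk has eigenvalue zero corresponds to the Steklov inequality of \cite{KLs}. Non-constant fields are among the questions raised by Fournais and Helffer in \cite[\S5]{FH}. Their main conjecture, that the disk maximises the Neumann eigenvalue at fixed area for {\it every} constant field, is not addressed here.

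\smallskip

{\bf Organization of the paper.} Section \ref{sec:2} contains the facts on gauges and level lines that we need. Section \ref{sec:3} deals with the radial eigenvalue of a disk and its Riccati equation. In Section \ref{sec:4} we derive Theorems \ref{main} and \ref{area} from Theorems \ref{weak} and \ref{strong}, whose proofs occupy Sections \ref{sec:5} and \ref{sec:6}. Theorem \ref{sharp} is proved in Section \ref{sec:7}.

\section{Some facts on gauges and level lines}\label{sec:2}

In this section $\Omega\subset M_K$ is as in Theorem \ref{area}. We set
$$
S=|\Omega|,\qquad L=|\bd\Omega|,\qquad G(a)=a(4\pi-Ka).
$$
The isoperimetric inequality in $M_K$ states that $|\bd E|^2\geq G(|E|)$ for every smooth bounded open set $E$ with non-empty boundary, with equality only for geodesic disks. The Hodge operator is normalised so that $d\star d\psi=({\rm div}\,\nabla\psi)\,dv$.

\subsection{Gauge invariance}
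We call $A$ a {\it potential} of $b$ if $dA=b\,dv$. Since $\Omega$ is simply connected, two smooth potentials of $b$ satisfy $A-A'=d\chi$, and then $d^A(e^{i\chi}u)=e^{i\chi}d^{A'}u$. Thus any potential can be used in \eqref{rayleigh}. For real $u$ one has $|d^Au|^2=|du|^2+u^2|A|^2$, which gives the following.

\begin{lem}\label{gauge}
For every real Lipschitz function $u$ and every smooth potential $A$ of $b$,
$$
\lambda_1(\Omega,b,\beta)\int_\Omega u^2\leq\int_\Omega\big(|du|^2+u^2|A|^2\big)+\beta\int_{\bd\Omega}u^2.
$$
\end{lem}

\subsection{Stream functions}
Let $b$ and $w$ be smooth and positive on $\overline\Omega$. The {\it stream function} of $b$ with weight $w$ is the solution of
\begin{equation}\label{stream}
\begin{cases}
-{\rm div}\,(w^{-1}\nabla\psi)=b\,, & {\rm in\ }\Omega\,,\\
\psi=0\,, & {\rm on\ }\bd\Omega\,.
\end{cases}
\end{equation}
It is smooth on $\overline\Omega$ and positive in $\Omega$. We put $T=\max\psi$ and $\alpha(t)=|\{\psi>t\}|$.

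\begin{lem}\label{levels}
The following properties hold.
\begin{enumerate}[i)]
\item The $1$-form $A=-w^{-1}\star d\psi$ is a potential of $b$.
\item $\alpha$ is absolutely continuous and decreases strictly from $S$ to $0$ on $[0,T]$. The map $\alpha\circ\psi:\Omega\to[0,S]$ is measure preserving.
\item For almost every $t\in(0,T)$,
$$
-\alpha'(t)=\int_{\psi=t}\frac1{|d\psi|},\qquad |\{\psi=t\}|^2\geq G(\alpha(t)).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Point $i)$ is \eqref{stream}. The Hessian of $\psi$ vanishes almost everywhere on the set $\{d\psi=0\}$. As $b>0$, equation \eqref{stream} forces this set to have measure zero. The coarea formula then yields
$$
\alpha(t)=\int_t^T\Big(\int_{\psi=s}\frac1{|d\psi|}\Big)ds.
$$
This gives $ii)$ and the identity in $iii)$. By Sard's theorem, almost every $t$ is a regular value, and we may apply the isoperimetric inequality to $\{\psi>t\}$.
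\end{proof}

\section{The radial eigenvalue}\label{sec:3}

Let $D\subset M_K$ be a geodesic disk of area $V$. As radial coordinate of a point we use the area $a\in[0,V]$ of the concentric disk whose boundary passes through it. Let $b_D=b_D(a)$ be a continuous, positive, non-increasing field, and set
$$
J(a)=\int_0^ab_D,\qquad \Phi=\frac{J(V)}{2\pi}.
$$
The form $\frac{J}{2\pi}d\theta$ is a potential of $b_D$. Separating variables, we get $\lambda_1(D,b_D,\beta)=\min_{n\in\mathbb Z}\kappa_n$, where
\begin{equation}\label{kappa}
\kappa_n=\min_{f\neq 0}\frac{\int_0^V\Big(Gf'^2+\frac{(2\pi n-J)^2}{G}f^2\Big)da+\beta|\bd D|f(V)^2}{\int_0^Vf^2\,da}.
\end{equation}
Each $\kappa_n$ is a simple eigenvalue of the corresponding Sturm--Liouville problem.

\begin{lem}\label{momenta}
The momentum $n$ of a ground state of $D$ satisfies $0\leq n<\Phi+\frac12$.
\end{lem}

\begin{proof}
If $n<0$, replacing $n$ by $n+1$ strictly lowers $(2\pi n-J)^2$ on $(0,V)$. If $n\geq\Phi+\frac12$, replacing $n$ by $n-1$ does the same.
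\end{proof}

We call $\kappa:=\kappa_0$ the {\it radial eigenvalue} of $D$. The disk has a radial ground state if and only if $\lambda_1(D,b_D,\beta)=\kappa$.

Let $f$ be the positive minimiser for $\kappa$. It is of class $C^1$ on $[0,V]$ and satisfies
$$
Gf'=\int_0^a\Big(\frac{J^2}G-\kappa\Big)f,\qquad G(V)f'(V)=|\beta||\bd D|f(V).
$$
Hence the function $R=Gf'/f$ belongs to $C^1([0,V])$ and solves
\begin{equation}\label{riccati}
R'=\frac{J^2-R^2}{G}-\kappa,\qquad R(0)=0,\qquad R(V)=|\beta||\bd D|.
\end{equation}
The region $|R|\leq J$ takes the place of the strip $|R|<1$ in \cite{PS2}.

\begin{lem}\label{region}
The function $R$ has the following properties.
\begin{enumerate}[i)]
\item If $|\beta||\bd D|\leq J(V)$, then $|R|\leq J$ on $[0,V]$.
\item If $b_D=B$ is constant and $|\beta||\bd D|>BV$, then $\kappa<-B$ and $f$ is strictly increasing.
\item If $b_D=B$ is constant and $K=0$, then $R(a)<R(V)$ for $0<a<V$.
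\end{enumerate}
\end{lem}

\begin{proof}
Let $f_0(a)=\exp\int_0^aJ/G$. From \eqref{riccati} we compute
\begin{equation}\label{wronski}
\big((J-R)ff_0\big)'=(b_D+\kappa)ff_0,\qquad
\Big((J+R)\frac f{f_0}\Big)'=(b_D-\kappa)\frac f{f_0}.
\end{equation}

$i)$ Both functions differentiated in \eqref{wronski} vanish at $0$ and are non-negative at $V$. Since $b_D$ is non-increasing, their derivatives change sign at most once, and only from positive to negative. So both functions are non-negative on $[0,V]$.

$ii)$ The first identity gives $(J-R)ff_0=(B+\kappa)\int_0^aff_0$. The left-hand side is negative at $a=V$. Hence $B+\kappa<0$, and $R>J>0$ on $(0,V]$.

$iii)$ Here $R'=\frac{B^2a}{4\pi}-\frac{R^2}{4\pi a}-\kappa$. At a critical point in $(0,V)$ we find
$$
R''=\frac{B^2}{4\pi}+\frac{R^2}{4\pi a^2}>0.
$$
So $R$ has no interior local maximum, and $R(a)<\max\{R(0),R(V)\}=R(V)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{area}}\label{sec:4}

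Both theorems are consequences of the two comparison results below. In neither of them do we assume that the ground state of the disk is radial. The first one covers the case in which the field dominates the boundary parameter.

\begin{thm}\label{weak}
Let $\Omega\subset M_K$ be as in Theorem \ref{area}, and let $b$ be smooth and positive on $\overline\Omega$. Let $D$ and $b_D$ be as in Section \ref{sec:3}, with $V\geq S$. Assume that $|\beta||\bd D|\leq J(V)$ and that
\begin{equation}\label{major}
\int_Eb\leq J(|E|)\qquad\text{for all measurable }E\subset\Omega.
\end{equation}
Then there is a positive Lipschitz function $u$ on $\overline\Omega$ such that
\begin{equation}\label{weakineq}
\big(\lambda_1(\Omega,b,\beta)-\kappa\big)\int_\Omega u^2\leq R(S)+\beta L.
\end{equation}
The inequality is strict if $|R(S)|<J(S)$ and $\Omega$ is not a geodesic disk.
\end{thm}

The second one covers the opposite case.

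\begin{thm}\label{strong}
Let $\Omega\subset\mathbb R^2$ be as in Theorem \ref{main}, and not a disk. Let $D=\Omega^\sharp$ and $b_D=B>0$. If $|\beta|L>BV$, then $\lambda_1(\Omega,B,\beta)<\kappa$.
\end{thm}

\medskip

{\it Proof of Theorem \ref{main}.} Assume that $\Omega$ is not a disk, and take $D=\Omega^\sharp$ and $b_D=B$. Then $S<V=L^2/4\pi$. By hypothesis $\kappa=\lambda_1(\Omega^\sharp,B,\beta)$.

If $|\beta|L>BV$, the conclusion is Theorem \ref{strong}. If $|\beta|L\leq BV$, then \eqref{major} holds with equality, and
$$
\begin{aligned}
\big(\lambda_1(\Omega,B,\beta)-\kappa\big)\int_\Omega u^2
&\leq R(S)+\beta L&&\text{by Theorem \ref{weak}}\\
&<R(V)+\beta L&&\text{by Lemma \ref{region} $iii)$}\\
&=0&&\text{by \eqref{riccati}.}
\end{aligned}
$$
\qed

\medskip

{\it Proof of Theorem \ref{area}.} Take $D=\Omega^\star$ and $b_D=b^\star$. This field is continuous, positive and non-increasing, and \eqref{major} is the Hardy--Littlewood inequality. Since $V=S$, the right-hand side of \eqref{weakineq} equals $\beta(L-|\bd\Omega^\star|)\leq0$.

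Suppose that $\Omega$ is not a geodesic disk. If $\beta<0$, this quantity is negative. If $\beta=0$, then $R(S)=0<J(S)$ and \eqref{weakineq} is strict. \qed

\section{Proof of Theorem \ref{weak}}\label{sec:5}

Let $\psi$ be the stream function of $b$ with weight $w=1$, and let $A=-\star d\psi$, so that $|A|=|d\psi|$. For almost every $t\in(0,T)$, the divergence theorem and \eqref{major} give
\begin{equation}\label{flux}
\int_{\psi=t}|d\psi|=\int_{\psi>t}b\leq J(\alpha(t)).
\end{equation}
Lemma \ref{levels} and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{iso}
G(\alpha(t))\leq|\{\psi=t\}|^2\leq-\alpha'(t)\,J(\alpha(t)).
\end{equation}

The quotient $\varrho=R/J$ extends continuously to $[0,V]$, because $R$ and $J$ are $C^1$, vanish at $0$, and $J'(0)>0$. By Lemma \ref{region} $i)$ we have $|\varrho|\leq1$. Define
$$
g(t)=\exp\Big(-\int_0^t\varrho(\alpha(s))\,ds\Big),\qquad u=g\circ\psi.
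$$
The function $u$ is positive and Lipschitz, and it equals $1$ on $\bd\Omega$.

From now on $R$, $J$, $G$ and $\varrho$ are evaluated at $\alpha(t)$. We have $g'=-\varrho g$, hence $|du|^2+u^2|A|^2=(1+\varrho^2)g^2|d\psi|^2$ on $\{\psi=t\}$. By the coarea formula and \eqref{flux},
\begin{equation}\label{energy}
\int_\Omega\big(|du|^2+u^2|A|^2-\kappa u^2\big)\leq\int_0^Tg^2\Big((1+\varrho^2)J+\kappa\alpha'\Big)dt.
\end{equation}
The function $t\mapsto Rg^2$ is absolutely continuous. Using \eqref{riccati}, and then \eqref{iso} together with $\varrho^2\leq1$, we obtain
\begin{equation}\label{deriv}
\begin{aligned}
\frac d{dt}\big(Rg^2\big)&=g^2\Big((1-\varrho^2)\frac{J^2\alpha'}{G}-\kappa\alpha'-2\varrho^2J\Big)\\
&\leq-g^2\Big((1+\varrho^2)J+\kappa\alpha'\Big).
\end{aligned}
\end{equation}
Now $Rg^2$ equals $R(S)$ at $t=0$ and vanishes at $t=T$. Therefore the right-hand side of \eqref{energy} is at most $R(S)$, and Lemma \ref{gauge} gives \eqref{weakineq}.

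Finally, assume that $|R(S)|<J(S)$ and that \eqref{weakineq} is an equality. Then \eqref{deriv} is an equality almost everywhere. As $\varrho^2<1$ for small $t$, we must have equality throughout \eqref{iso} for almost every small $t$. The corresponding sets $\{\psi>t\}$ are geodesic disks, and so is their increasing union $\Omega$. \qed

\section{Proof of Theorem \ref{strong}}\label{sec:6}

In this section $K=0$. We first show that every weight admits a gauge whose energy is controlled by the distribution of the weight alone. The argument is of the type introduced by Talenti \cite{Tal} and, for weighted equations, by Alvino and Trombetti \cite{AT}. We write $w_*$ for the non-decreasing rearrangement on $(0,S)$ of a function $w$ on $\Omega$.

\begin{lem}\label{adapted}
Let $w$ be continuous and positive on $\overline\Omega$. Then
$$
\inf_{A}\int_\Omega w|A|^2\leq\frac{B^2}{4\pi}\int_0^Sw_*(a)\,a\,da,
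$$
where the infimum is taken over the smooth potentials of $B$.
\end{lem}

\begin{proof}
If $w\leq\tilde w\leq w+\eps$, then $\tilde w_*\leq w_*+\eps$. So we may assume that $w$ is smooth. Let $\psi$ be the stream function of $B$ with weight $w$, and take $A=-w^{-1}\star d\psi$. Multiplying \eqref{stream} by $\psi$, we find
$$
\mathcal E:=\int_\Omega w|A|^2=\int_\Omega w^{-1}|d\psi|^2=B\int_\Omega\psi=B\int_0^T\alpha(t)\,dt.
$$
Put $\gamma=B\sqrt{(\alpha\circ\psi)/4\pi}$. By the coarea formula and Lemma \ref{levels} $iii)$,
$$
\int_\Omega\gamma|d\psi|=B\int_0^T\sqrt{\frac{\alpha(t)}{4\pi}}\;|\{\psi=t\}|\,dt\geq B\int_0^T\alpha(t)\,dt=\mathcal E.
$$
By the Cauchy--Schwarz inequality, the left-hand side is at most $\mathcal E^{1/2}\big(\int_\Omega w\gamma^2\big)^{1/2}$. Hence
$$
\mathcal E\leq\int_\Omega w\gamma^2=\frac{B^2}{4\pi}\int_\Omega w\cdot(\alpha\circ\psi).
$$
By Lemma \ref{levels} $ii)$, the non-decreasing rearrangement of $\alpha\circ\psi$ is the identity on $(0,S)$. The Hardy--Littlewood inequality completes the proof.
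\end{proof}

We now construct the test function. Let $r_0=L/2\pi$ be the radius of $D=\Omega^\sharp$. Since $\Omega$ is not a disk, $S<V=\pi r_0^2$. Let $\rho$ be the distance from $\bd\Omega$; then $\rho<r_0$ in $\Omega$. We need the following inequality of Sz.-Nagy \cite{SzN} (see also \cite{Har}), valid for smooth, bounded, simply connected planar domains:
\begin{equation}\label{nagy}
\ell(t):=|\{\rho=t\}|\leq L-2\pi t=2\pi(r_0-t)\qquad\text{for almost every }t\in(0,r_0).
\end{equation}
By Lemma \ref{region} $ii)$, we have $\kappa<0$ and the radial minimiser $f$ is strictly increasing. Set
$$
a(t)=\pi(r_0-t)^2,\qquad u=f(a(\rho)).
$$
Then $u$ is positive and Lipschitz, and $u=f(V)$ on $\bd\Omega$.

\medskip

{\bf The non-magnetic terms.} Since $|d\rho|=1$ almost everywhere and $a'(t)^2=G(a(t))$, the coarea formula and \eqref{nagy} give
\begin{equation}\label{nonmag}
\int_\Omega\big(|du|^2-\kappa u^2\big)=\int_0^{r_0}\big(Gf'^2-\kappa f^2\big)(a(t))\,\ell(t)\,dt<\int_0^V\big(Gf'^2-\kappa f^2\big)da.
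\end{equation}
The inequality is strict because $Gf'^2-\kappa f^2>0$ and $\int_0^{r_0}\ell=S<V$.

\medskip

{\bf The magnetic term.} Let $w=u^2$. As $f$ is increasing, \eqref{nagy} implies that for $0<t<r_0$
$$
\big|\{w>f(a(t))^2\}\big|=|\{\rho<t\}|\leq V-a(t).
$$
This means that $w_*(a)\leq f(a+V-S)^2$ for $a\in(0,S)$. From Lemma \ref{adapted} and $a\leq a+V-S$ we deduce
\begin{equation}\label{mag}
\inf_A\int_\Omega u^2|A|^2\leq\frac{B^2}{4\pi}\int_0^Vf(a)^2\,a\,da=\int_0^V\frac{J^2}Gf^2\,da.
\end{equation}

\medskip

We insert \eqref{nonmag} and \eqref{mag} in Lemma \ref{gauge} and recall that $L=|\bd D|$. The result is
$$
\big(\lambda_1(\Omega,B,\beta)-\kappa\big)\int_\Omega u^2<\int_0^V\Big(Gf'^2+\frac{J^2}Gf^2-\kappa f^2\Big)da+\beta|\bd D|f(V)^2.
$$
The right-hand side is zero by \eqref{kappa}. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:7}

Because $\lambda_1(s\Omega,s^{-2}B,s^{-1}\beta)=s^{-2}\lambda_1(\Omega,B,\beta)$, we may assume that $D$ is the unit disk. We write
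$$
\sigma=|\beta|,\qquad \Phi=\frac B2,\qquad\lambda=\lambda_1(D,B,\beta),\qquad A=\Phi\,(x_1dx_2-x_2dx_1).
$$
A ground state of momentum $n$ has the form $u=f(r)e^{in\theta}$, where $f(1)\neq0$ and
\begin{equation}\label{ode}
f''+\frac{f'}r=\Big(\Big(\frac nr-\Phi r\Big)^2-\lambda\Big)f,\qquad f'(1)=\sigma f(1).
\end{equation}
The Hermitian form
$$
Q_0(v,v)=\int_D\big(|d^Av|^2-\lambda|v|^2\big)-\sigma\int_{\bd D}|v|^2
$$
is non-negative on $H^1(D)$.

\subsection{The momentum of the ground state}
The first lemma locates $n$. When two momenta occur and $\beta=0$, it reduces to the formula of Saint-James \cite{SJ}, proved in \cite{HL}.

\begin{lem}\label{window}
Assume that $\lambda>0$, and let $\tau>\sigma$ be defined by
$$
\tau^2+\tau=\lambda+\sigma^2+\sigma.
$$
Then the momentum $n$ of any ground state satisfies $\tau\leq\Phi-n\leq\tau+1$.
\end{lem}

\begin{proof}
Normalise $f(1)=1$. Let $W=n/r+\Phi r$ and $h_\pm=f'\pm Wf$. The functions
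$$
v_\pm=h_\pm(r)e^{i(n\mp1)\theta}=(\bd_1\mp i\bd_2)u\pm\Phi\,(x_1\mp ix_2)u
$$
are smooth on $\overline D$. They solve $\Delta_Av_\pm=\lambda v_\pm$, because the operators $\bd_j+iA_j$ commute with $\Delta_A$. Integrating by parts, we get
\begin{equation}\label{stab}
0\leq Q_0(v_\pm,v_\pm)=2\pi\,h_\pm(1)\big(h_\pm'(1)-\sigma h_\pm(1)\big).
\end{equation}
From \eqref{ode} and $W'+W/r=2\Phi$ we find
$$
h_+'=\Big(W-\frac1r\Big)h_+-(\lambda+4n\Phi-2\Phi)f.
$$
The formula for $h_-$ follows on changing the signs of $n$ and $\Phi$. Put $t=\Phi-n$ and $p(y)=(y-\sigma)(y+\sigma+1)$. Evaluating at $r=1$ gives
$$
h_\pm(1)=\sigma\pm(n+\Phi),\qquad h_+'(1)-\sigma h_+(1)=p(t)-\lambda,\qquad h_-'(1)-\sigma h_-(1)=p(t-1)-\lambda.
$$

We know that $n\geq0$, so $h_+(1)>0$, and \eqref{stab} implies $p(t)\geq\lambda>0$. Hence $n+\Phi\geq|t|>\sigma$, that is, $h_-(1)<0$. Then \eqref{stab} implies $p(t-1)\leq\lambda$. It follows that $2t=p(t)-p(t-1)\geq0$. Since $p$ is increasing on $[-\frac12,\infty)$ and $p(\tau)=\lambda$, we conclude that $t-1\leq\tau\leq t$.
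\end{proof}

\subsection{Perturbations of the disk}
A fast oscillation of the boundary adds length while adding very little area. At fixed perimeter it therefore acts like a shrinking of the disk.

\begin{lem}\label{perturb}
Assume that $\lambda$ is simple, that the ground state has momentum $n$, and that
\begin{equation}\label{criterion}
\lambda+\sigma^2-(\Phi-n)^2>0.
\end{equation}
Then there are smooth, convex, centrally symmetric domains of perimeter $2\pi$, arbitrarily close to $D$, whose first eigenvalue is larger than $\lambda$.
\end{lem}

\begin{proof}
Let $m\geq2$ be even, and set
$$
F(z)=z+\eps\frac{z^{m+1}}{m+1},\qquad\Omega_\eps=F(D).
$$
For small $|\eps|$, depending on $m$, the domain $\Omega_\eps$ is smooth, convex and centrally symmetric. On the unit circle
\begin{equation}\label{length}
|F'|=1+\eps\cos m\theta+\frac{\eps^2}2\sin^2m\theta+O(\eps^3).
\end{equation}
Hence $s\Omega_\eps$ has perimeter $2\pi$ for $s=1-\eps^2/4+O(\eps^3)$.

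Pulling back by $sF$, we see that $\Lambda(\eps,s):=\lambda_1(s\Omega_\eps,B,\beta)$ is the minimum on $H^1(D)$ of
$$
\frac{\int_D|d^{s^2A_\eps}v|^2-s\sigma\int_{\bd D}|F'||v|^2}{s^2\int_D|F'|^2|v|^2},\qquad A_\eps=\Phi\,{\rm Im}(\overline F\,dF).
$$
These forms are analytic in $(\eps,s)$ and $\lambda$ is simple. So $\Lambda$ is analytic near $(0,1)$, see \cite[Ch.~VII]{Kato}. It is even in $\eps$, because $\Omega_{-\eps}$ is a rotation of $\Omega_\eps$. Thus
\begin{equation}\label{expansion}
\Lambda(\eps,s)=\lambda+c_m\eps^2+c'(s-1)+o(\eps^2+|s-1|).
\end{equation}
Normalise $\int_D|u|^2=1$ and let $\mathcal N=\int_{\bd D}|u|^2>0$.

\smallskip

{\bf The coefficient $c'$.} Let $f(r;\mu)$ be the regular solution of the differential equation in \eqref{ode} with $\mu$ in place of $\lambda$, and let $P=f'/f$. The number $\mu=\Lambda(0,s)$ solves $P(s;\mu)=\sigma$. At $(r,\mu)=(1,\lambda)$, the equation and Green's formula give
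$$
\bd_rP=(\Phi-n)^2-\lambda-\sigma^2-\sigma,\qquad \bd_\mu P=-\frac1{f(1)^2}\int_0^1f^2r\,dr=-\frac1{\mathcal N}.
$$
Therefore $c'=\mathcal N\big((\Phi-n)^2-\lambda-\sigma^2-\sigma\big)$.

\smallskip

{\bf The coefficient $c_m$.} For $s=1$, expand the numerator minus $\lambda$ times the denominator as $Q_0+\eps Q_1+\eps^2Q_2+\cdots$. The first order variation of the eigenvalue vanishes, so second order perturbation theory gives
$$
c_m=Q_2(u,u)-Q_0(v,v),\qquad\text{where }v\perp u\text{ solves }Q_0(v,\cdot)=-Q_1(u,\cdot).
$$
The coefficients of the interior parts of $Q_1$ and $Q_2$ are bounded by $C|z|^m$, with $C$ independent of $m$. Their boundary parts are read off \eqref{length}.

As $m\to\infty$, we have $|z|^m\to0$ in $L^2(D)$ and $u\cos m\theta\to0$ in $H^{-1/2}(\bd D)$. Since $u$ is smooth, it follows that $Q_1(u,\cdot)\to0$ in the dual of $H^1(D)$. The form $Q_0$ is coercive on $u^\perp$ and does not depend on $m$, so $Q_0(v,v)\to0$. Moreover $|u|$ is constant on $\bd D$, whence $Q_2(u,u)\to-\sigma\mathcal N/4$. We have shown that $c_m\to-\sigma\mathcal N/4$.

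\smallskip

With $s=1-\eps^2/4+O(\eps^3)$, the coefficient of $\eps^2$ in \eqref{expansion} is $c_m-c'/4$. As $m\to\infty$ it tends to
$$
\frac{\mathcal N}4\big(\lambda+\sigma^2-(\Phi-n)^2\big)>0.
$$
It is now enough to fix a large $m$ and then take $\eps\neq0$ small.
\end{proof}

\subsection{Conclusion of the proof}
Let $\mu(B)=\lambda_1(D,B,0)$. This function is continuous and positive for $B>0$. It satisfies $\mu(B)/B\to\Theta_0\in(0,1)$ as $B\to\infty$, where $\Theta_0$ is the de Gennes constant \cite{FHbook}. The divergence theorem for the field $|v|^2x$ and the diamagnetic inequality give
$$
\sigma\int_{\bd D}|v|^2\leq\frac12\int_D|d^Av|^2+2(\sigma+\sigma^2)\int_D|v|^2.
$$
Hence
\begin{equation}\label{twosided}
\frac12\mu(B)-2(\sigma+\sigma^2)\leq\lambda\leq\mu(B).
\end{equation}

$i)$ By Lemma \ref{momenta} we have $B_k\geq2k+1$. For large $B$, \eqref{twosided} shows that $0<\lambda\leq B$. In Lemma \ref{window} we then have $\tau\leq\sigma+\sqrt B$, so every ground state has momentum
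$$
n\geq\frac B2-1-\sigma-\sqrt B.
$$
Thus $B_k$ is finite. On a bounded range of fields only finitely many momenta occur, and each $\kappa_n$ is continuous in $B$. So the supremum is attained.

$ii)$ This follows from \eqref{twosided} and $B_k\geq2k+1$, because $\mu(B)\to\infty$ and $\inf_{B\geq1}\mu(B)>0$.

$iii)$ At $B=B_k$ there is a ground state of momentum at most $k$. Letting $B$ decrease to $B_k$, we see that there is also one of momentum at least $k+1$. By Lemma \ref{window}, the momenta at $B_k$ are exactly $k$ and $k+1$, and $\Phi-(k+1)=\tau$. Consequently, at $B=B_k$,
\begin{equation}\label{positive}
\lambda+\sigma^2-(\Phi-k-1)^2=\lambda+\sigma^2-\tau^2=\tau-\sigma>0.
\end{equation}
For $B$ slightly larger than $B_k$, continuity leaves only $k$ and $k+1$ as possible momenta, and the definition of $B_k$ excludes $k$. Hence $\lambda$ is simple, with momentum $k+1$. By \eqref{positive} and continuity, condition \eqref{criterion} holds, and Lemma \ref{perturb} applies. \qed

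\end{document}
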